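\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\br}[1]{\langle #1\rangle}

\title{The gonality of curves in a tropical abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\section{Introduction}

The Jacobian of a tropical elliptic curve is a circle \cite{Vig}, and the divisors $P+Q$ in a fixed class sweep it out. In a tropical abelian variety of dimension $g$, one can ask how many points are needed to sweep out a curve in this way. For very general complex abelian varieties this is a problem of Pirola \cite{Pir} and Voisin \cite{Voi}. There the best published lower bound is linear in $g$ \cite{Mar}, while complete intersections give the upper bound $g^{(1+o(1))g}$.

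We show that the tropical problem has two very different answers. The gonality is polynomial in a single tropical abelian variety, and it has factorial growth in a family. Put
$$B(g)=\frac{(r-1)!}{4^r}-1,\qquad\text{where } r=\Big\lfloor\frac{g-1}{2}\Big\rfloor,$$
so that $B(g)=g^{(1/2-o(1))g}$.

\begin{theo}\label{main} Let $g\ge5$.
\begin{enumerate}
\item Every tropical abelian variety of dimension $g$ contains a curve of gonality at most $Cg^5$, where $C$ is an absolute constant.
\item Every curve over the principal Voronoi cone in dimension $g$ has gonality at least $B(g)$, and there is one of gonality at most $(g+1)!$.
\item Let $\mathcal A\to U$ be the corresponding family of complex abelian varieties over a punctured polydisc. In any family of smooth curves in $\mathcal A$, defined over a finite unramified cover of $U$, the general curve has gonality at least $B(g)$.
\end{enumerate}
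\end{theo}

The family $\mathcal A$ dominates the moduli space, and to our knowledge part 3 is the first superpolynomial bound for the gonality of curves in such a family. It does not settle the problem of Pirola and Voisin, because a curve in a very general fibre need not extend smoothly over all of $U$. Part 1 shows that this hypothesis cannot be removed by bounding the gonality of all curves in one tropical torus.

\section{Definitions}

A {\em tropical abelian variety} is a torus $X=\rr^g/Q\zz^g$, where $Q$ is a positive definite symmetric matrix \cite{MZ}.

\begin{Def}
A {\em curve} in $X$ is a finite connected metric graph $\Ga$ with a non-constant continuous map to $X$. The map must be affine with slope in $\zz^g$ on each edge, and the outgoing slopes at each vertex must add up to zero. The {\em gonality} of $\Ga$ is the least degree of a divisor $D$ such that $D-P$ is linearly equivalent to an effective divisor for every $P\in\Ga$.
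\end{Def}

Let $n=g+1$ and $[n]=\{1,\dots,n\}$. Let $\La=\zz^n/\zz(1,\dots,1)$, and let $\La^\vee\subseteq\zz^n$ be the dual lattice, spanned by the roots $\alpha_{ij}=e_i-e_j$. For positive numbers $\ell=(\ell_{ij})_{i<j}$, put
$$Q_\ell(c)=\sum_{i<j}\ell_{ij}(c_i-c_j)\alpha_{ij},\qquad X_\ell=\La^\vee_\rr/Q_\ell(\La).$$
The forms $Q_\ell$ make up the {\em principal Voronoi cone}, which is open in the space of all forms.

\begin{Def}\label{family}
A {\em curve over the principal cone} consists of a finite connected graph $G$ with oriented edges, and the following data:
\begin{itemize}
\item for each edge $e$, a non-zero linear form $\la_e(\ell)=\sum\la_{e,ij}\ell_{ij}$ with all $\la_{e,ij}\ge0$;
\item slopes $u_e\in\La^\vee$, not all zero, which are balanced at each vertex;
\item a homomorphism $c\colon H_1(G,\zz)\to\La$ such that
\begin{equation}\label{period}
\sum_e\gamma_e\la_e(\ell)u_e=Q_\ell(c(\gamma))\quad\text{for all $\ell$ and all cycles $\gamma=\textstyle\sum\gamma_ee$.}
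\end{equation}
\end{itemize}
\end{Def}

For each $\ell$ this gives a curve in $X_\ell$ with edge lengths $\la_e(\ell)$. The bounds in part 2 of Theorem \ref{main} hold for every $\ell$.

\begin{ex}\label{cyclic}
Take the $g!$ cyclic orders of $[n]$ as vertices. Whenever $j$ immediately follows $i$, draw an edge of length $\ell_{ij}$ and slope $\alpha_{ij}$ to the order in which $i$ has overtaken $j$. The slopes at a vertex add up to zero. A closed path can be realized by $n$ points moving on a circle, and if the point $i$ makes $c_i$ turns, then it overtakes $j$ a net number of $c_i-c_j$ times. This is \eqref{period}. The genus is $1+\frac12(g-1)g!$, so the gonality is at most $(g+1)!$ by Riemann--Roch.
\end{ex}

\section{Curves of polynomial gonality}

\subsection{Motions}

A {\em particle} is an affine function $x+tu$ of a real variable $t$, with $x\in\rr^g$ and {\em velocity} $u\in\qq^g$.

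\begin{Def}
A {\em motion} in $X$ (or in $\rr^g$) over a finite metric tree $T$ assigns to each edge a finite $\zz$-linear combination of particles. We require that at each vertex, all adjacent edges give the same $0$-cycle on $X$. The {\em force} at a vertex is
$$\sum\,(\text{coefficient})\cdot(\text{outgoing velocity})\otimes[\text{position}]\ \in\ \qq^g\otimes\zz[X],$$
summed over the particles on the adjacent edges. A motion is {\em balanced} if all forces vanish, and {\em effective} if no coefficient is negative. Its {\em degree} is the degree of its $0$-cycles.
\end{Def}

\begin{lem}\label{curve}
If $X$ has a non-constant, balanced, effective motion of degree $k$, then it contains a curve of gonality at most $k$.
\end{lem}

\begin{proof}
Form a graph with a vertex $(v,x)$ for each vertex $v$ of $T$ and each point $x$ of the $0$-cycle at $v$. Over each edge of $T$, put one edge of the same length for each of the $k$ particles. The projection to $T$ is harmonic of degree $k$, and the map to $X$ is balanced. Choose a component on which the latter is non-constant, and rescale the metric to make the slopes integral. The fibres over $T$ are linearly equivalent and cover this component.
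\end{proof}

Whenever we attach a new branch to $T$, all particles that are not mentioned stay at rest on it. We will often attach a segment on which two particles leave points $P$ and $P'$ with velocities $\beta$ and $-\beta$, where $P'-P\in\rr_{>0}\beta$, and which ends when they meet. We call this a {\em collision}. It is balanced at its far end, and it adds $\beta\otimes([P]-[P'])$ to the force at the point of attachment.

The next lemma lets us steer one particle at will with the help of $2g$ others. For a piecewise linear function $\varphi$ on $T$, let $\Delta\varphi(v)$ be the sum of its outgoing slopes at $v$, and put $\|\varphi\|=\sum_v|\Delta\varphi(v)|$. Here and below, $|\;|$ is the $\ell^1$-norm.

\begin{lem}\label{frame}
Let $o$ be a leaf of $T$, and let $\varphi\colon T\to\rr^g$ be continuous and piecewise linear, with rational slopes, and zero near $o$. Let $W>\|\varphi\|$ be rational, and let $R>\operatorname{diam}T$. After attaching branches away from $o$, there is an effective motion of degree $2g+1$ in $\rr^g$ which contains $\varphi$ over $T$, is balanced away from $o$, and has force
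$$-(2g+1)W\sum_{i=1}^ge_i\otimes\big([De_i]-[-De_i]\big)$$
at $o$, where $D=(2g+1)WR$.
\end{lem}

\begin{proof}
For a vertex $v\ne o$, let $d_v$ be the function with $d_v(o)=0$ and $\Delta d_v=\delta_v-\delta_o$. Then $d_v>-R$ and $\varphi=\sum_v\Delta\varphi(v)d_v$. Put $v_0=0$, $v_i=e_i$ and $v_{g+i}=-e_i$ for $1\le i\le g$. Split each coordinate of $\Delta\varphi$ into its positive and negative parts. These have the same total mass, and we add a common point mass to both to bring that mass up to $W$. This gives
$$\varphi=\sum_{a=1}^{2g}x_av_a,\qquad x_a=WR+\sum_v\mu_a(v)d_v>0,$$
where the $\mu_a(v)\ge0$ are rational and $\sum_v\mu_a(v)=W$. Put $x_0=0$.

Whenever $\mu_a(v)>0$, attach a segment at $v$ on which $x_a$ decreases to $0$ with slope $-\mu_a(v)$, while the other $x_b$ are constant. Away from $o$ we now have $\Delta x_a\ge0$, with equality where $x_a>0$. Hence $m_{ab}=\max(x_a,x_b)$ satisfies $\Delta m_{ab}\ge0$, with equality where $x_a\ne x_b$. Consider the motion formed by the functions
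$$s_a=\sum_{b\ne a}m_{ab}(v_b-v_a),\qquad a=0,\dots,2g.$$
We have $s_0=\varphi$ on $T$. The force at a point is
$$\sum_{a<b}\Delta m_{ab}\,(v_b-v_a)\otimes([s_a]-[s_b]).$$
Where $x_a=x_b$, we have $s_a-s_b=(2m_{ab}+\sum_{c\ne a,b}m_{ac})(v_b-v_a)$. So away from $o$, each non-zero term of the force is cancelled by a collision of $s_a$ and $s_b$. At a small distance $t$ from $o$, we have $s_a=-(2g+1)W(R-t)v_a$, which gives the stated force.
\end{proof}

\begin{remark}
The $s_a$ are modelled on the roots of $y\prod(y-\alpha_a)=1$, at which all the $y-\alpha_a$ are units. This way of producing units goes back to Ankeny, Brauer and Chowla \cite{ABC}.
\end{remark}

\subsection{Reductions}

Let $V$ be the additive group of particles. In the group ring $\zz[V]$, write
$$\{a,b\}_y=[y]\,([a]-1)([b]-1),\qquad \br{u,y}=[y+tu]-[y].$$
We call $a,b\in V$ {\em collinear} if both lie in $(\rr+t\qq)w$ for one $w\in\qq^g$. In that case $\{a,b\}_y$ is an {\em elementary relation}. It is the group law $(P+Q)+(O)\sim(P)+(Q)$ on a moving line.

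A {\em reduction} of $Z\in\zz[V]$ is a sequence $Z=Z_0,\dots,Z_L=0$ in which consecutive terms differ by plus or minus an elementary relation. Its {\em length} is $L$, and its {\em width} is the largest number of particles in any $Z_l$, counted with the absolute values of their coefficients. The point of the next proposition is that the degree depends on the width and not on the length.

\begin{prop}\label{absorb}
Let $Z=\sum_c\br{u_c,y_c}$ be a sum of at most $k$ terms, with $y_c\in\rr^g$. Assume that $Z$ has a reduction of width at most $k$ and length at most $L$, where $L\ge1$. Assume also that all particles $x+tu$ in the $Z_l$ and in the relations used satisfy $|x|\le\delta$ and $|u|\le C$.

There is a constant $C'=C'(g,k,C)$ such that for each integer $N\ge C'L^2$, there is an effective motion of degree $O(gk)$ in $\rr^g$ which is balanced away from a leaf $o$, and whose force at $o$ is
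$$\sum_cu_c\otimes[y_c]-N\sum_ie_i\otimes\big([De_i]-[-De_i]\big),\qquad 0<D\le C'NL\delta.$$
The implied constant in the degree is absolute.
\end{prop}

\begin{proof}
In this proof, implied constants may depend on $g$, $k$ and $C$.

$\bullet$ {\em Step 1: a motion with signs.} We start with the interval $[0,(L+1)\delta]$ and $o=0$. Over $[0,\delta]$ we take the motion $Z$. For $1\le l\le L$, write $Z_{l-1}=Z_l\pm\{a,b\}_y$, with $a$ and $b$ collinear in the direction $w$. Over $[l\delta,(l+1)\delta]$ we take $Z_l\pm\{a,\tilde b\}_y$. Here $\tilde b$ starts at $b(l\delta)$, moves to $0$ along $\rr w$ with a rational velocity of size $O(L)$, and then rests. All positions are of size $O(L\delta)$.

Away from $o$, forces occur only at the two times when the velocity of $\tilde b$ changes. They have the form $\beta\otimes([P]-[P'])$, where $\beta\in\qq w$, $P=y+a+\tilde b$ and $P'=y+\tilde b$. Over this interval, add two positive and two negative particles following $P$ and $P'$, which does not change the motion. Since $P-P'\in\rr w$, each such force is cancelled by a collision of either the positive or the negative pair. If $|\beta|<1$, we write $\beta$ as a sum of two vectors in $\qq w$ of size between $1$ and $3$, and use two collisions. All branches then have length $O(L\delta)$.

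We obtain a motion over a tree $T$ of diameter $O(L\delta)$, balanced away from $o$, with force $\sum u_c\otimes[y_c]$ at $o$. Let $T_l$ be the $l$-th interval together with its branches. Over $T_l$, the negative particles are given by at most $k+4$ continuous functions.

$\bullet$ {\em Step 2: covering the negative particles.} We define two teams of $k+4$ functions $\varphi\colon T\to\rr^g$, all zero on $[0,\delta/2]$. One team follows the negative particles over $T_l$ for $l$ odd, and the other does so for $l$ even. Between these intervals a team moves to its next starting positions, using rational slopes of size $O(L)$ in each coordinate. It is constant on the branches served by the other team. Each $\varphi$ has $O(L)$ break points, so $\|\varphi\|=O(L^2)$.

Apply Lemma \ref{frame} twice to each $\varphi$, attaching separate branches each time. This gives $F=4(k+4)$ motions, and for all of them we use $W=N/((2g+1)F)$ and the same $R=O(L\delta)$. Add these motions, and the constant particles $[y_c]$, to the motion from Step 1.

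We claim that the sum is effective. Over $[0,\delta]$ the negative particles are the $[y_c]$, and over $T_l$ they are among the $\varphi$. On a new branch, only one of the two copies of some $\varphi$ can move, and the other stays at rest with the particle it covers. This proves the claim. The degree and the force are as stated.
\end{proof}

We write $Z\equiv Z'$ if $Z-Z'$ has a reduction of absolutely bounded width. Expanding products in $\zz[V]$ gives the following rules, for collinear $a,a'$, parallel $u,u'$, and $s\in\rr$:
\begin{align}
\{a+a',b\}_y&\equiv\{a,b\}_y+\{a',b\}_y,&\br{u+u',y}&\equiv\br{u,y}+\br{u',y},\label{add}\\
\{a,b\}_{y+a'}&\equiv\{a,b\}_y,&\br{u,y+su}&\equiv\br{u,y}.\label{slide}
\end{align}
For $v,w\in\qq^g$ we also have
\begin{equation}\label{swap}
\{tv,sw\}_y\equiv-\{tw,sv\}_y.
\end{equation}
Indeed, expand the elementary relation $\{t(v+w),s(v+w)\}_y$ in terms of $[tv]-1$, $[tw]-1$, $[sv]-1$ and $[sw]-1$. All terms except the two in \eqref{swap} contain two collinear factors.

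Finally, let $\rho$ be a real multiple of a rational vector. Moving one summand at a time by \eqref{add} gives $\{tu,p\rho\}_y\equiv\{ptu,\rho\}_y$ for $p\in\zz$, and hence for $p\in\qq$. Thus
\begin{equation}\label{split}
\br{u,y+\la\rho}\equiv\br{(1-\la)u,y}+\br{\la u,y+\rho}\qquad(\la\in\qq).
\end{equation}
Rules \eqref{add}--\eqref{swap} take a bounded number of steps. If $\la=\tau/N$, where $\tau$ is fixed and $N$ is a power of $2$, then repeated halving proves \eqref{split} in $O(\log N)$ steps, with velocities $O(|u|)$.

\subsection{Closing up the motion}

For $\tau\in\qq^{g-1}$, let $P(\tau)=\prod_j(1+\tau_jz_j)$. Let $\one=(1,\dots,1)$.

\begin{lem}\label{weights}
There are $O(g^2)$ points $q_a\in\qq^{g-1}$ and positive rational weights $n_a$, with $q_1=0$, $q_2=-\one$ and $n_1=n_2=1$, such that
$$\sum_an_a\big(P(q_a+\one)-P(q_a)\big)=4g\sum_jz_j.$$
\end{lem}

\begin{proof}
We may compute modulo the $z_j^2$. Then $P(\tau)=\exp\sum\tau_jz_j$, and $s=\sum z_j$ satisfies $s^g=0$. It is enough to get $\sum n_aP(q_a)=4gs/(e^s-1)$. Solving a Vandermonde system, we write
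$$\frac{s}{e^s-1}=1+\sum_{p=1}^{g-1}\beta_p\big(P(Mp\one)-1\big),$$
where $\sum4g|\beta_p|\le1$ if the integer $M$ is large. Then
$$\frac{4gs}{e^s-1}-P(-\one)=(4g-1)+\sum_p4g\beta_p\big(P(Mp\one)-1\big)-\big(P(-\one)-1\big).$$
We remove the negative coefficients by means of the identity
$$-(P(\tau)-1)=\sum_{j=1}^{g-1}\big(P(0,\dots,0,-j\tau_j,\tau_{j+1},\dots,\tau_{g-1})-1\big),$$
which is checked on each monomial by looking at its smallest index. The resulting coefficient of $P(0)=1$ is at least $4g-1-2(g-1)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
For $S\in GL_g(\qq)$, a multiple of $S^{-1}$ maps curves in the torus of $SQS^T$ to curves in the torus of $Q$. These matrices are dense among the positive definite ones. So we may assume that $Q=I+E$, with $E$ as small as we like. Let $N$ be a large power of $2$.

$\bullet$ {\em Step 1: a network.} We draw oriented segments in $X$, each with a slope that points in its direction. Fix $i\in\{1,\dots,g\}$, and index the coordinates of $\qq^{g-1}$ by $j\ne i$. For $\tau\in\qq^{g-1}$ and $w\in\qq e_i$, the {\em arm} $(w,\tau)$ is a path starting at $0$, with one segment for each $j\ne i$, taken in increasing order. The $j$-th segment has slope $Nw+\kappa e_j$ and displacement $s(Nw+\kappa e_j)$, where
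$$\kappa=\pm1,\qquad s\ge0,\qquad s\kappa=\tau_jE_{ij}.$$
The arm ends near $0$, at a point congruent to $\sum_{j\ne i}\tau_jE_{ij}e_j$ modulo $\rr e_i$.

For each $a$ in Lemma \ref{weights}, draw an upper arm $(n_ae_i,q_a+\one)$ and a lower arm $(-n_ae_i,q_a)$. Two of these have $\tau=0$: the upper arm for $a=2$ and the lower arm for $a=1$. We omit these two, and use the points $De_i$ and $-De_i$ as their ends, where $0<D<\frac14$ will be chosen later. Join the end of each upper arm to the translate by $Qe_i$ of the end of the corresponding lower arm. The displacement is a positive multiple of $e_i$, and we give this segment the slope $Nn_ae_i$.

Doing this for all $i$ gives $O(g^4)$ segments. To a segment from $y$ to $y'$ with slope $\beta$, associate the force $\beta\otimes([y]-[y'])$. In the sum of these forces, the terms that are multiples of $N$ cancel in $X$ except at the points $\pm De_i$. So the sum is
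\begin{equation}\label{total}
\sum_{\text{segments of arms}}\kappa e_j\otimes([y]-[y'])\ +\ N\sum_ie_i\otimes\big([De_i]-[-De_i]\big).
\end{equation}

$\bullet$ {\em Step 2: a reduction.} Let $Z=\sum(\br{\kappa e_j,y}-\br{\kappa e_j,y'})$, summed over the segments of the arms. We claim that $Z$ has a reduction of width $O(g^4)$ such that, for fixed $g$, the length is $O(\log N)$ and the velocities are bounded independently of $N$ and $E$.

Fix $i$ and put $\rho_j=NE_{ij}e_j$. By \eqref{slide} and \eqref{swap}, the $j$-th segment of the arm $(w,\tau)$ contributes
$$\br{\kappa e_j,y}-\br{\kappa e_j,y'}\equiv-\{t\kappa e_j,sNw\}_y\equiv\{tw,\tau_j\rho_j\}_{\bar y}=\br{w,\bar y+\tau_j\rho_j}-\br{w,\bar y}.$$
Here $\bar y=\sum_{j'<j,\,j'\ne i}\tau_{j'}\rho_{j'}/N$ is obtained from $y$ by deleting the $e_i$-component.

To a term $\br{\omega e_i,\sum\la_j\rho_j}$, attach the polynomial $\omega\prod_j(1+N\la_jz_j)$. Along the arm $(\omega e_i,\tau)$ these polynomials telescope to $N\omega(P(\tau)-1)$. By Lemma \ref{weights}, their sum over all arms belonging to $i$ is $4gN\sum z_j$. This is also the polynomial attached to
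$$Y_i=\sum_{j\ne i}\{4gte_i,NE_{ij}e_j\}_0=\sum_{j\ne i}\big(\br{4ge_i,\rho_j}-\br{4ge_i,0}\big).$$
Since $E$ is symmetric, the terms of $\sum_iY_i$ cancel in pairs by \eqref{swap}. So we may subtract $Y_i$ for each $i$. After absorbing signs by \eqref{add}, we are left for each $i$ with $O(g^3)$ terms $\br{\omega e_i,\sum\la_j\rho_j}$ whose polynomials add up to zero.

Apply \eqref{split} to all these terms in the first direction $\rho_j$. This gives two groups of terms, one with $\la_j=0$ and one with $\la_j=1$. In each group the polynomials in the remaining variables add up to zero, as one sees from the coefficients of $1$ and of $z_j$. Reduce the first group to zero recursively, leaving the second untouched, and then reduce the second. When no variables remain, all terms of a group are at the same point and their velocities add up to zero, so \eqref{add} applies.

At most $g$ groups are present at any time, so the width is $O(g^4)$. The number of applications of the rules depends only on $g$. Each $\la_j$ is $0$, $1$, $\tau_j$ or $\tau_j/N$, so the length and the velocities are as claimed.

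$\bullet$ {\em Step 3: conclusion.} Replace $\kappa e_j$ by $-\kappa e_j$ in $Z$, which by \eqref{add} amounts to changing its sign, and apply Proposition \ref{absorb}. First choose $N$ so large that $N\ge C'L^2$. This is possible because $L=O(\log N)$. With $N$ fixed, we may take $\delta\to0$ as $E\to0$. So $D<\frac14$ when $E$ is small enough.

We get an effective motion of degree $O(g^5)$ whose only force, at $o$, is the negative of \eqref{total}. Project it to $X$. For each segment of the network of positive length, add constant particles at its two ends, and attach a collision of these two particles at $o$. The result is balanced, effective and non-constant, of degree $O(g^5)$. We conclude by Lemma \ref{curve}.
\end{proof}

\section{Curves over the principal cone}

\subsection{Colours}

Let $G$ be a curve over the principal cone.

\begin{lem}\label{colour}
If $u_e\ne0$, there is a unique pair $\{i,j\}$, the {\em colour} of $e$, such that $\la_e=t_e\ell_{ij}$ and $u_e=w_e\alpha_{ij}$, with $t_e>0$ and $w_e\in\zz$.
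\end{lem}

\begin{proof}
Each coordinate of $(u_e)_e$ is a cycle. Apply \eqref{period} to these cycles and take the coefficient of $\ell_{ij}$. This shows that $\sum_e\la_{e,ij}\,u_e\otimes u_e$ lies in $\alpha_{ij}\otimes\rr^n$. If a linear form $\xi$ vanishes on $\alpha_{ij}$, then $\sum_e\la_{e,ij}\,\xi(u_e)^2=0$. Hence $u_e$ is parallel to $\alpha_{ij}$ whenever $\la_{e,ij}>0$.
\end{proof}

Let $dx_{ij}=-dx_{ji}$ be the $1$-form on $G$ which is constant with integral $t_ew_e$ on each edge with $u_e=w_e\alpha_{ij}\ne0$, and zero on the other edges. By \eqref{period},
\begin{equation}\label{periods}
\int_\gamma dx_{ij}=c(\gamma)_i-c(\gamma)_j.
\end{equation}
So $dx_{ab}+dx_{bc}+dx_{ca}$ has a primitive $f_{abc}\colon G\to\rr$. For $S\subseteq[n]$, let $f_S$ be the tuple of all $f_{abc}$ with distinct $a,b,c\in S$. It is constant on every edge that does not have a colour contained in $S$.

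\begin{remark}
Coloured graphs of this kind appear in the work of Engel, de Gaay Fortman and Schreieder \cite{EGFS}, and the $f_{abc}$ are real versions of the coordinates on their Albanese graphs. In \cite{ES}, polynomials in these coordinates modulo $p$ give an exponential lower bound for the degree of a curve. We will use the positivity of the edge lengths instead.
\end{remark}

For $I\subseteq[n]$, an {\em $I$-component} is a connected component of the union of the closed edges whose colour meets $I$.

\begin{prop}\label{many}
Let $I$ have $r+1$ elements, where $r\ge2$, and let $K$ be an $I$-component. Then there is an $a\in I$ such that for every $b\in[n]\smallsetminus\{a\}$, the function $f_{I\smallsetminus a}$ takes at least $(r-1)!/4^r$ values on the edges of $K$ of colour $\{a,b\}$.
\end{prop}

\begin{proof}
$\bullet$ {\em Step 1: probability measures.} For $i\in I$, the $i$-th coordinates of the slopes form an integral circulation on $K$. Decompose it into simple cycles that follow its direction, and call these the {\em $i$-cycles}. All colours on an $i$-cycle $\gamma$ contain $i$, and every $dx_{ij}$ is non-negative along it. By \eqref{periods}, the numbers $c(\gamma)_j$ with $j\ne i$ are equal. So $k_\gamma=\int_\gamma dx_{ij}$ is positive and independent of $j$.

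Let $\mu_{ij}=\mu_{ji}$ be the measure $|w_e|\,|dx_{ij}|$ on $K$. For $i\in I$ we have
$$\mu_{ij}=\sum_{i\text{-cycles }\gamma}dx_{ij}|_\gamma.$$
Its mass $\sum k_\gamma$ is independent of $j$. By symmetry it is also independent of $i\in I$, and it is positive because $K$ has an edge. We normalize it to be $1$.

If $S\subseteq I\smallsetminus\{i\}$, then $f_S$ is constant on each $i$-cycle. So its distribution under $\mu_{ij}$ has finite support and is independent of $j$. By symmetry again, it is independent of $i\in I\smallsetminus S$. Call this distribution $\nu_S$, and let $h_s$ be the average of its Shannon entropy over the subsets $S\subset I$ of size $s$. Then $h_1=0$, and it is enough to prove that $e^{h_r}\ge(r-1)!/4^r$.

$\bullet$ {\em Step 2: the entropy increments.} Let $1\le s\le r-1$. Choose $i\in I$, and then an $s$-subset $S\subset I\smallsetminus\{i\}$, uniformly at random. Choose an $i$-cycle $\gamma$ with probability proportional to $k_\gamma$. Next choose $j\in I\smallsetminus(S\cup i)$ uniformly, and a point $\theta\in\gamma$ with distribution $dx_{ij}/k_\gamma$.

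Given $i$ and $S$, the variables $f_S(\theta)$ and $f_{S\cup i}(\theta)$ have distributions $\nu_S$ and $\nu_{S\cup i}$. The first is a function of the second, and it is also a function of $\gamma$. Therefore
$$h_{s+1}-h_s\ \ge\ H\big(f_{S\cup i}(\theta)\mid i,S,\gamma\big)\ \ge\ -\log\Pr\big(f_{S\cup i}(\theta)=f_{S\cup i}(\theta')\big).$$
Here $(j',\theta')$ is a second choice, made independently given $i,S,\gamma$, and the last inequality is Jensen's.

We bound this probability conditionally on $i,\gamma,j,\theta$. We have $j'=j$ with probability $1/(r-s)$. Otherwise $S\cup j'$ is a uniform $(s+1)$-subset of $I\smallsetminus\{i,j\}$, and $j'$ is a uniform element of it. Let $z$ be uniform in $[0,k_\gamma]$, independently of $S$ and $j'$. For $a\ne i$, let $\theta_a$ be the point where the integral of $dx_{ia}$ along $\gamma$, starting at $\theta$, reaches $z$. Almost surely these points are well defined and distinct, since they lie in the interiors of edges of different colours. We may take $\theta'=\theta_{j'}$.

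If $f_{S\cup i}(\theta)=f_{S\cup i}(\theta')$, then $\int_\theta^{\theta'}dx_{ia}$ is the same for all $a\in S$. This integral is greater than $z$ if $\theta_a$ comes before $\theta'$, and less than $z$ if it comes after. So $\theta_{j'}$ is the first or the last of the points $\theta_a$ with $a\in S\cup j'$. This has probability $2/(s+1)$. We conclude that
$$e^{h_r}\ge\prod_{s=1}^{r-1}\Big(\frac1{r-s}+\frac2{s+1}\Big)^{-1}=(r-1)!\,\frac{r!\,(r+1)!}{(2r)!}\ge\frac{(r-1)!}{4^r}.\qedhere$$
\end{proof}

\subsection{The lower bound}

Recall that a {\em tree decomposition} of $G$ assigns a set of vertices, called a bag, to each node of a tree. Each edge must have both ends in some bag, and the bags containing a given vertex must form a subtree. The {\em treewidth} is the least possible size of the largest bag, minus one. Van Dobben de Bruyn and Gijswijt \cite{DG} proved that the gonality of a metric graph is at least the treewidth of its underlying graph.

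\begin{proof}[Proof of Theorem \ref{main}, part 2]
The upper bound is Example \ref{cyclic}. For the lower bound, choose disjoint sets $I,J\subset[n]$ with $r+1$ elements each, and a rooted tree decomposition of $G$. The bags meeting a connected subgraph form a subtree, and we call the node of this subtree nearest to the root its {\em top}.

Among all $I$-components and $J$-components, choose one whose top $p$ is farthest from the root. By symmetry, assume it is an $I$-component $K$. Let $K'$ be a $J$-component meeting $K$. The two subtrees have a node in common, and both tops lie on the path from that node to the root. By the choice of $K$, it follows that $K'$ meets the bag at $p$.

Take $a\in I$ as in Proposition \ref{many}, and any $b\in J$. Each edge of $K$ of colour $\{a,b\}$ lies in a $J$-component, and $f_{I\smallsetminus a}$ is constant on each $J$-component. Hence at least $(r-1)!/4^r$ different $J$-components meet $K$. They are disjoint, and they all meet the bag at $p$. So the treewidth of $G$ is at least $B(g)$.
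\end{proof}

\subsection{Complex curves}

Let $U=\{(t_{ij}):0<|t_{ij}|<\varepsilon\}$, for any $\varepsilon<1$. The family $\mathcal A\to U$ of Theorem \ref{main} has the principally polarized fibres
$$A_t=(\La^\vee\otimes\cc^*)\Big/\Big\{\prod_{i<j}(\alpha_{ij}\otimes t_{ij})^{c_i-c_j}\ :\ c\in\La\Big\}.$$
Their period matrices fill an open subset of Siegel space, so the very general fibre is simple. By a {\em family of smooth curves in} $\mathcal A$ we mean a proper holomorphic submersion $\mathcal C\to U'$ with connected one-dimensional fibres, together with a map $\mathcal C\to\mathcal A$ over $U$ that is non-constant on the fibres. Here $U'\to U$ is a connected finite unramified cover.

We use three standard facts.
\begin{itemize}
\item For a family of smooth curves of genus at least $2$ over a punctured disc, a power of the monodromy is a product of Dehn twists of one fixed sign about disjoint loops. After the corresponding base change the family has a stable limit, in which these loops are contracted \cite{Ima,ST,EaS}.
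\item If two such products commute, their loops can be chosen pairwise disjoint or equal \cite{BLM}.
\item In a one-parameter stable degeneration, the gonality of the generic fibre is at least that of the metric dual graph of the special fibre \cite{Bak}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Let $\phi\colon C\to A$ be a very general fibre. Since $A$ is simple, $\phi_*$ is surjective on rational first homology, and $C$ has genus at least $g$. Passing to a further cover, we may assume that $U'$ is given by $t_{ij}=s_{ij}^d$, and that the monodromy $T_{ij}$ around $s_{ij}=0$ is a product of Dehn twists as above. The $T_{ij}$ commute, so they are supported on a single system of disjoint loops $\delta_e$. Let $G$ be its dual graph, and let $d\la_{e,ij}$ be the number of twists about $\delta_e$ in $T_{ij}$.

There is an exact sequence $0\to\La^\vee\to H_1(A,\zz)\to\La\to0$, and $T_{ij}-1$ sends a class lying over $c\in\La$ to $d(c_i-c_j)\alpha_{ij}$. On $H_1(C,\zz)$, the Picard--Lefschetz formula reads
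$$(T_{ij}-1)\gamma=d\sum_e\la_{e,ij}\,\gamma_e\,\delta_e,$$
where $\sum\gamma_ee$ is the image of $\gamma$ in $H_1(G,\zz)$ and the loops are suitably oriented. Since $\sum_{ij}\la_{e,ij}>0$ for each $e$, the image of $\sum(T_{ij}-1)$ spans the same rational space as the $\delta_e$. As $\phi_*$ commutes with the monodromy, it follows that $u_e=\phi_*\delta_e$ lies in $\La^\vee$.

The $u_e$ are balanced, because the loops at a vertex bound a subsurface. Comparing the two monodromy formulas gives \eqref{period}. The $u_e$ are not all zero, because $\phi_*$ is rationally surjective. So $G$ is a curve over the principal cone.

Now restrict the family to a general punctured disc $s_{ij}=a_{ij}s$. Its monodromy is $\prod T_{ij}$, so its stable limit has dual graph $G$. We showed above that $G$ has treewidth at least $B(g)$. By \cite{DG} and specialization, the general curve has gonality at least $B(g)$.
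\end{proof}

\end{document}
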